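# Low-degree subvarieties of general hypersurfaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yang proved that on a general hypersurface $X\subset\mathbb P^{n+1}$ of degree $d\ge 2n$, every positive-dimensional subvariety of degree at most $d+2$ is a linear section. We derive this from a single elementary inequality, which also covers all degrees below $3d/2$. We then give a short proof of their second theorem, that subvarieties of degree at most $sd$ are cut out on $X$ by varieties of one dimension more when $d$ is large. Our threshold for $d$ is linear in $s$.

## 1. Introduction

We work over $\mathbb C$. Subvarieties of projective space, including curves and surfaces, are closed and integral. For a hypersurface $X$ and a variety $V\not\subset X$, we write $X\cdot V$ for the intersection cycle. Thus $Y=X\cdot V$ means that $X\cap V$ is generically reduced with support $Y$.

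### Known results

Let $X\subset\mathbb P^{n+1}$ be a general hypersurface of degree $d\ge 2n$. For $n=2$, its curves of low degree are described by the Noether–Lefschetz theorem. For $n=3$, Wu [Wu] proved that curves of degree at most $2d-2$ are plane sections. For all $n$, Chen, Church and Zhao [CCZ] proved that curves on $X$ have degree at least $d-2n+2$, and at least $d$ if $d\gg n$. Huang, Kadets and Martin [HKM] study a related problem for the universal hypersurface.

The best results I know in arbitrary dimension are two theorems of Chen and Yang [CY].

* **Theorem A** (their main theorem). Every positive-dimensional subvariety of $X$ of degree at most $d+2$ is a linear section.
* **Theorem B.** If $d\ge d_0(s,n)$, every positive-dimensional subvariety of degree at most $sd$ equals $X\cdot V$ for a unique variety $V$. Their constants are $d_0(1,n)=2n$ and, for $s\ge2$ and $n\ge3$,
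$$d_0(s,n)=\max\Big\{(s+1)(s+3n-1),\ \tfrac{2(s+1)}{(n-1)(s-1)}\big(n!\,(s+1)\big)^{1+\frac12+\dots+\frac1{n-1}}\Big\}.$$

Their proof of Theorem A is the only previous one I know. It uses Wu's theorem, Voisin's theorem on rational curves, a genus bound of Coskun–Riedl, Gruson–Lazarsfeld–Peskine regularity, the genus bounds of Halphen, Harris and Gruson–Peskine, and the speciality theorem. It treats curves on quadric, cubic and quartic surfaces separately, and finishes degrees $8$ to $14$ by hand.

### What is new

The main contribution is a proof that needs none of those results. It gives a stronger statement.

**Theorem 1.** *Let $X\subset\mathbb P^{n+1}$ be a general hypersurface of degree $d\ge2n$, and let $Y\subset X$ be a subvariety of dimension $m\ge1$. If $\deg Y\le d+2$ or $\deg Y<3d/2$, then $\deg Y=d$ and $Y=X\cap\Lambda$ for a linear space $\Lambda\cong\mathbb P^{m+1}$.*

For $n=3$, Wu's range remains larger than ours.

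As in [CY], we compare an incidence count with Castelnuovo's estimate. Two changes shorten the argument.

1. We count curves through their plane projections. The genus then enters the count with coefficient $1$, instead of $4$ as in [CY], and no refinement of Castelnuovo's estimate is needed.
2. We control every term by the Hilbert function of one hyperplane section, so no regularity theorem is needed.

The proof occupies §§2–3. Besides standard foundations (Hilbert schemes, Bertini, Bézout, Riemann–Roch), it quotes two classical theorems.

* **General position** [ACGH, Ch. III]. If a curve spans $\mathbb P^r$, then any $r$ points of a general hyperplane section are linearly independent.
* **Noether–Lefschetz** (see [GH]). On a very general surface of degree $d\ge4$ in $\mathbb P^3$, every curve is a complete intersection with another surface. As in [CY], this is used only for $n=2$.

In §4 we also reprove and strengthen Theorem B.

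**Theorem 2.** *Let $X$ be as in Theorem 1. Let $Y\subsetneq X$ be a subvariety of dimension $m\ge1$, and put $c=n+1-m$. If*
$$\deg Y\le \frac{d^2}{c^2(m+1)(m+2)},$$
*then $Y=X\cdot V$ for a unique variety $V\subset\mathbb P^{n+1}$ of dimension $m+1$. In particular, $d$ divides $\deg Y$.*

We have $c(m+1)\le (n+2)^2/4$ and $c(m+2)\le(n+3)^2/4$. So Theorem B holds as soon as
$$d\ \ge\ \tfrac1{16}(n+2)^2(n+3)^2\,s .$$
This is below the threshold of [CY] for all $s\ge2$ and $n\ge3$. For $s=1$, Theorem 1 gives their threshold $2n$.

## 2. The inequality

Fix $n\ge2$ and $d\ge2n$. Let $P_t$ be the space of forms of degree $t$ on $\mathbb P^{n+1}$, let $I_Y(t)\subset P_t$ be the subspace vanishing on $Y$, and put $h_Y(t)=\dim P_t/I_Y(t)$.

For a curve $C$, let $\widetilde C$ be its normalization, $g$ the genus of $\widetilde C$, and $L$ the pullback of $\mathcal O(1)$ to $\widetilde C$.

### The meaning of "general"

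Subvarieties $Y\subset\mathbb P^{n+1}$ of degree at most $d^2$ are parametrized by a subscheme of finite type of the Hilbert scheme. Partition it into finitely many irreducible locally closed sets $B$, called *families*, on each of which the following are constant:

* the dimension, the degree, and $h_Y(0),\dots,h_Y(d)$;
* for curves, also $g$ and $h^0(L)$.

This is possible by generic simultaneous normalization, semicontinuity and Noetherian induction.

The pairs $(Y,F)$ with $Y\in B$ and $F\in I_Y(d)$ form a vector bundle over $B$, of total dimension $\dim B+\dim P_d-h_Y(d)$. For each $B$ such that this bundle does not dominate $P_d$, remove the closure of its image from $P_d$. From now on, $X$ is a smooth hypersurface whose equation lies in the remaining dense open set. Then
$$h_Y(d)\le\dim B\qquad\text{whenever } Y\in B \text{ and } Y\subset X. \tag{1}$$
For example, $X$ contains no line, since $d+1>2n=\dim\mathbb G(1,n+1)$.

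### Counting curves

We recall a classical bound for Severi varieties (see [Z]), with its proof.

**Lemma 3.** *An irreducible locally closed set $T\subset|\mathcal O_{\mathbb P^2}(\delta)|$ of integral curves of geometric genus $g$ has dimension at most $3\delta+g-1$.*

*Proof.* Shrink $T$ so that it is smooth and its curves can be normalized simultaneously. Let $f:\widetilde C\to\mathbb P^2$ normalize a member $\{G=0\}$, and let $N$ be $f^*T_{\mathbb P^2}/T_{\widetilde C}$ modulo torsion.

A tangent vector to $T$ is a form $\dot G$ modulo $G$. It determines, linearly, a normal velocity $v\in H^0(N)$. Differentiating $G\circ f=0$ gives $dG(v)=-f^*\dot G$, so the map $\dot G\mapsto v$ is injective. Wedging with $df$ embeds $N$ in $\omega_{\widetilde C}\otimes f^*\mathcal O(3)$, which has $h^0=3\delta+g-1$ by Riemann–Roch. ∎

For a set $\Gamma$ of $\delta$ points in projective space, define
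$$\pi(\Gamma)=\sum_{j\ge1}\big(\delta-h_\Gamma(j)\big).$$
The terms are nonnegative and vanish for large $j$.

**Proposition 4.** *Let $C\subset X$ be a curve of degree $\delta\le d^2$ spanning a $\mathbb P^r$. Let $\Gamma$ be a general hyperplane section of $C$. Put $\pi=\pi(\Gamma)$ and $u=h^0(L)-(r+1)\ge0$. Then*
$$(d-3)\delta\ \le\ 2\pi-2+(n-1)(r+1)+(r-3)u. \tag{2}$$
*In particular,*
$$(d-n-1)\delta\ \le\ 2\pi-2+2n. \tag{3}$$

*Proof.* Restriction to $\Gamma$ kills the multiples of the equation of the hyperplane. So for $j\ge1$,
$$h_C(j)-h_C(j-1)\ge h_\Gamma(j),\qquad h^0(L^j)-h^0(L^{j-1})\ge h_\Gamma(j). \tag{4}$$
Summing the first inequality over $1\le j\le d$ gives
$$h_C(d)\ge d\delta+1-\pi. \tag{5}$$
Sum the second over $2\le j\le J$, with $J$ large. By Riemann–Roch and $h_\Gamma(1)\le r$,
$$J\delta+1-g\ \ge\ (r+1+u)+\sum_{j=2}^J h_\Gamma(j)\ \ge\ u+1+J\delta-\pi .$$
Hence
$$g+u\le\pi. \tag{6}$$

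Next we bound the dimension of the family $B$ containing $C$. Since $C$ is not a line, $r\ge2$. Choose general coordinates $x_0,\dots,x_{n+1}$. For $C'$ in a dense open subset of $B$, the projection $(x_0:x_1:x_2)$ maps $C'$ birationally onto a plane curve of degree $\delta$, and $x_0,\dots,x_r$ form a basis of the linear forms on $C'$. Such a curve is determined by three pieces of data:

* its plane image, which determines $\widetilde{C'}$ and $L$ together with the sections $x_0,x_1,x_2$;
* the $r-2$ sections $x_3,\dots,x_r\in H^0(L)$;
* the expressions of the other $n+1-r$ coordinates as linear combinations of $x_0,\dots,x_r$.

By Lemma 3 and then (6),
$$\begin{aligned}\dim B&\le(3\delta+g-1)+(r-2)(r+1+u)+(n+1-r)(r+1)\\ &\le 3\delta+\pi-1+(n-1)(r+1)+(r-3)u.\end{aligned}$$
Together with (1) and (5), this proves (2).

Finally, $h^0(L)\le\delta+1$ gives $u\le\delta-r$. Since $r\le n+1$, the last two terms of (2) sum to at most
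$$(n-1)(r+1)+(n-2)(\delta-r)=(n-2)\delta+r+n-1\le(n-2)\delta+2n.$$
This proves (3). ∎

The use of (4) is Castelnuovo's method. For related estimates of the dimension of families of curves, see [EH].

## 3. Proof of Theorem 1

For $n=1$ there is nothing to prove, so let $n\ge2$.

**Reduction to curves.** It suffices to show that every curve on $X$ in the stated range has degree $d$ and spans a plane. Indeed, cut $Y$ with $m-1$ general hyperplanes. Each cut preserves integrality and degree, and lowers the dimension of the span by one. So $Y$ has degree $d$ and spans some $\Lambda\cong\mathbb P^{m+1}$. Since $X$ contains no line, $X\cap\Lambda$ is a hypersurface of degree $d$ in $\Lambda$. It therefore equals $Y$.

**The case $n=2$.** By the choice of $X$, any family with a member on $X$ also has a member on a very general surface. Our curves have degree less than $2d$, so by Noether–Lefschetz the latter member is a plane curve of degree $d$. The degree and the dimension of the span are constant in the family, so we are done.

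**The case $n\ge3$.** Now $d\ge6$, so $d+2<3d/2$. Suppose that some curve $C\subset X$ of degree $\delta<3d/2$ is not a plane curve of degree $d$. Choose one with $\delta$ minimal, and use the notation of Proposition 4.

By general position, in any set of at most $j(r-1)+1$ points of $\Gamma$, each point is separated from the others by a union of $j$ hyperplanes. This gives Castelnuovo's estimate
$$h_\Gamma(j)\ge\min\{\delta,\ j(r-1)+1\}. \tag{7}$$
So $\pi\le\sum_{j\ge1}\max\{0,\ \delta-1-j(r-1)\}$. Summing the progression yields
$$2\pi-2\ \le\ \begin{cases}\delta(\delta-3)& \text{if } r=2,\\ \delta(\delta-4)/2& \text{if } r=3,\\ \delta(\delta-5)/3& \text{if } r\ge4.\end{cases}$$
We substitute these bounds into Proposition 4. Recall that $\delta\ge r$.

*Suppose $r=2$.* Then (2) gives $\delta(d-\delta)\le3(n-1)$. The plane of $C$ meets $X$ in a divisor of degree $d$ that has at least two components, counted with multiplicity. By minimality, $2\le\delta\le d/2$. So $\delta(d-\delta)\ge2(d-2)\ge4(n-1)$, a contradiction.

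*Suppose $r\ge4$.* Then (3) and $2n\le d$ give
$$(d/2-1)\delta\le\delta(\delta-5)/3+d,\qquad\text{that is,}\qquad(\delta-2)(2\delta-3d)\ge0.$$
This contradicts $\delta<3d/2$.

*Suppose $r=3$.* Then (2) and $4(n-1)\le2d-4$ give
$$(d-3)\delta\le\delta(\delta-4)/2+2d-4,\qquad\text{that is,}\qquad(\delta-2)(\delta-2d+4)\ge0.$$
Since $\delta<3d/2\le2d-3$, this forces $\delta=2d-4\ge8$. Equality must then hold in (5) and (7), and hence in the first inequality of (4) for all $j\le d$. Therefore
$$h_C(2)=1+3+5<10=h^0(\mathcal O_{\mathbb P^3}(2)).$$
So $C$ lies on a quadric $Q\subset\mathbb P^3$, which is integral because $C$ is not planar. As $Q$ contains lines, $Q\not\subset X$. The effective cycle $X\cdot Q-C$ has degree $4$, so any of its components contradicts the minimality of $\delta$. ∎

## 4. Proof of Theorem 2

There are two steps. We show that $X\cdot V$ is a single variety for *every* $V$ of small degree and dimension at least two. We then show that $Y$ lies on such a $V$.

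### Varieties of small degree meet $X$ irreducibly

The next lemma is a form of Halphen's bound. Its proof is the numerical character argument of Gruson and Peskine [GP].

**Lemma 5.** *If a set $\Gamma$ of $\delta\ge1$ points lies on an integral curve $E$ of degree $e$, then*
$$2\pi(\Gamma)-2\le\delta\,(\delta/e+e-4).$$

*Proof.* A general projection to $\mathbb P^2$ preserves $\delta$ and $e$ and cannot increase $h_\Gamma$. So assume $E\subset\mathbb P^2$ and $(0:0:1)\notin E$. The homogeneous coordinate ring $R$ of $E$ is a domain, and it is free over $A=\mathbb C[x,y]$ with basis $1,z,\dots,z^{e-1}$. Every nonzero ideal of $R$ contains a copy of $R$, and so has rank $e$ over $A$.

Let $I\subset R$ be the ideal of $\Gamma$. A general linear form in $A$ is a nonzerodivisor on $R/I$. So $R/I$ has projective dimension at most one over $A$, and $I$ is free. Choose a homogeneous basis $f_0,\dots,f_{e-1}$ of $I$, of degrees $b_0\le\dots\le b_{e-1}$.

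These degrees satisfy $b_{i+1}\le b_i+1$. Otherwise $Af_0+\dots+Af_i$ would be stable under multiplication by $z$, and would be a nonzero ideal of rank less than $e$.

For large $J$, the two bases give
$$J\delta+1-\pi(\Gamma)=\sum_{j=0}^Jh_\Gamma(j)=\sum_{i=0}^{e-1}\left[\binom{J+2-i}2-\binom{J+2-b_i}2\right].$$
Comparing the two sides as polynomials in $J$,
$$\delta=\sum_i(b_i-i),\qquad 2\pi(\Gamma)-2=\sum_i(b_i-i)(b_i+i-3).$$
The sequence $b_i-i$ is nonincreasing, with sum $\delta$. The sequence $b_i+i-3$ is increasing, with mean $\delta/e+e-4$. Chebyshev's sum inequality finishes the proof. ∎

**Proposition 6.** *Let $V\subset\mathbb P^{n+1}$ be a variety of dimension at least $2$ and degree $e\le d/2-n+1$. Then $V\not\subset X$, and $X\cdot V$ is a single variety with multiplicity one.*

*Proof.* Since $e<d$, Theorem 1 shows that $V\not\subset X$. If the conclusion fails, some component of $X\cdot V$ has degree $\delta\le de/2$. Cutting with general hyperplanes, we obtain a curve $C\subset X$ of degree $\delta$ on a surface of degree $e$. Its general hyperplane section lies on an integral curve of degree $e$.

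By Theorem 1, $\delta\ge d\ge2n$. Dividing (3) by $\delta$ and applying Lemma 5, we get
$$d-n-1\ \le\ \delta/e+e-3\ \le\ d-n-2,$$
which is absurd. ∎

### Finding $V$

**Lemma 7.** *Let $Y\subset X$ be a positive-dimensional subvariety of degree at most $d^2$ and of codimension $c$ in $\mathbb P^{n+1}$. If $t\ge1$ and $c(t+1)\le d$, then $Y$ is not an irreducible component of the zero locus of $I_Y(t)$.*

*Proof.* Suppose it is. Then $Y$ is also a component of the zero locus of $c$ general forms $f_1,\dots,f_c\in I_Y(t)$. Let $W$ be the union of the other components of this locus, and let $B$ be the family containing $Y$.

The tuples $(Y',f_1',\dots,f_c')$ with $Y'\in B$ and $f'_i\in I_{Y'}(t)$ form a vector bundle over $B$. It is irreducible of dimension $\dim B+c(\dim P_t-h_Y(t))$. Project it to $(P_t)^c$. The point $(Y,f_1,\dots,f_c)$ is isolated in its fibre, because it is the only point of that fibre failing the closed condition $Y'\subset W$. So the bundle has dimension at most $c\dim P_t$. With (1), this gives
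$$h_Y(d)\le\dim B\le c\,h_Y(t).$$

On the other hand, the homogeneous coordinate ring $R$ of $Y$ is a domain. So multiplication defines a morphism $\mathbb P(R_{t+1})^c\to\mathbb P(R_{c(t+1)})$. As in Hopf's lemma, this morphism is finite, because it pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(1,\dots,1)$. Since $\dim Y\ge1$, the function $h_Y$ is strictly increasing. Hence
$$h_Y(d)\ \ge\ h_Y(c(t+1))\ \ge\ c\,\big(h_Y(t+1)-1\big)+1\ >\ c\,h_Y(t),$$
a contradiction. ∎

*Proof of Theorem 2.* Put $\delta=\deg Y$ and $t=\lfloor d/c\rfloor-m$. The hypothesis gives $d/c>m+1$, so $t\ge1$. Also $c(t+1)\le d$. By Lemma 7, the zero locus of $I_Y(t)$ contains a variety $V\supset Y$ of dimension $m+1$. Then $h_V(t)=h_Y(t)$.

To bound $e=\deg V$, we use the estimate
$$h_Y(t)\le h^0(\mathcal O_Y(t))\le\delta\binom{t+m}m$$
(compare [Ch]). It follows by induction on $m$, starting from $\delta$ points: for a general hyperplane $H$, sum the inequalities $h^0(\mathcal O_Y(j))-h^0(\mathcal O_Y(j-1))\le h^0(\mathcal O_{Y\cap H}(j))$ over $0\le j\le t$, and use $h^0(\mathcal O_Y(-1))=0$.

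By hypothesis,
$$\delta(m+1)(m+2)\le(d/c)^2<(t+m+1)(t+m+2).$$
Therefore
$$h_V(t)\le\delta\binom{t+m}m<\binom{t+m+2}{m+2}.$$
A general linear projection maps $V$ birationally onto a hypersurface of degree $e$ in $\mathbb P^{m+2}$. By the last inequality, a nonzero form of degree $t$ on $\mathbb P^{m+2}$ vanishes on this hypersurface. So
$$e\le t\le d/c-m\le d/2-n+1.$$
The last step is equivalent to $(c-2)(d-2c)\ge0$, which holds because $2\le c\le n$.

By Proposition 6, $X\cdot V$ is a single variety of dimension $m$ with multiplicity one. It contains $Y$, so $Y=X\cdot V$ and $\delta=de$.

For uniqueness, suppose also that $Y=X\cdot V'$ with $V'\ne V$. Then $V'$ has degree $e$, so it is cut out set-theoretically by cones of degree $e$. One of these cones does not contain $V$. Intersecting it with $V$ gives $de=\deg Y\le e^2$, contrary to $e<d$. ∎
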